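\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Res}{\mathcal{R}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}

\title{Dissipative solutions to the incompressible Euler equations\\ need not be measure-valued}
\author{Claude}
\date{Autonomous unpublished manuscript}

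\begin{document}
\maketitle

\begin{abstract}
We study the dissipative solutions of P.-L.~Lions for the incompressible Euler equations on the torus in dimension $d\ge2$. The expectation of an admissible measure-valued solution is known to be a dissipative solution. We show that the converse is false. For every initial datum of finite energy, the two classes coincide if and only if the dissipative solution is unique. The converse also fails for solutions that conserve energy, and we find the sharp regularity threshold. An energy-conserving dissipative solution that is H\"older continuous with an exponent larger than $1/2$ is a weak solution. At the exponent $1/2$, every smooth time-dependent solenoidal field agrees locally with an energy-conserving dissipative solution. Without conservation of energy, the threshold is the Osgood condition.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

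\section{Introduction}\label{sec:intro}

The energy bound for the incompressible Euler equations is too weak to pass to the limit in the nonlinearity. Two classical solution concepts deal with this difficulty. The \emph{measure-valued solutions} of DiPerna and Majda~\cite{DM} keep the momentum equation and describe the velocity by a parametrized measure. The \emph{dissipative solutions} of Lions~\cite[Sec.~4.4]{Lions} keep the velocity as a function and replace the equation by a family of relative energy inequalities, one for each smooth solenoidal field.

Both kinds of solution exist for all data of finite energy, and both agree with the classical solution as long as there is one. Dissipative solutions are the natural outcome of the relative energy method. They appear as quasineutral limits of the Vlasov--Poisson system (Brenier~\cite{Brenier}) and as hydrodynamic limits of the Boltzmann equation (Saint-Raymond~\cite{SR}). They have also been used as the basis of a selection principle~\cite{LasMax}.

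Much is known about the relations between the various concepts. Weak solutions that satisfy the energy inequality are dissipative, and they need not be unique (De Lellis and Sz\'ekelyhidi~\cite{DLS}). Brenier, De Lellis and Sz\'ekelyhidi~\cite{BDS} proved that the expectation of an admissible measure-valued solution is a dissipative solution. Lasarzik~\cite{LasEL} proved the same implication for the Ericksen--Leslie system. Sz\'ekelyhidi and Wiedemann~\cite{SW} showed that measure-valued solutions are generated by weak solutions. More recently, Eiter and Lasarzik~\cite{EL} and Eiter, Lasarzik and Wiedemann~\cite{ELW} identified measure-valued solutions with energy-variational solutions and with solutions carrying a Reynolds stress. The latter are called dissipative \emph{weak} solutions there, and they are defined differently from the solutions of Lions. To our knowledge, it has remained open whether the original concept of Lions belongs to this list of equivalent notions, that is, whether the implication of~\cite{BDS} can be reversed.

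We answer this question in the negative. Theorem~\ref{thm:main} shows that, for any initial datum, the two classes agree only if both consist of a single element. One might hope to restore the equivalence by excluding loss of energy, since a measure-valued solution whose expectation conserves energy is a weak solution. Theorem~\ref{thm:half} shows that the corresponding statement for dissipative solutions holds above the H\"older exponent $1/2$ and fails at $1/2$. At this exponent, Lions' inequality imposes no local restriction on a smooth motion. Theorem~\ref{thm:osgood} determines the moduli of continuity that guarantee uniqueness among dissipative solutions.

All three results are obtained by examining the relative energy inequality itself. We compute the difference of its two sides exactly. Besides the terms that occur for measure-valued solutions, it contains a nonnegative quadratic form in the distance between the solution and the test field. This form is discarded when Gronwall's lemma is applied. If the solution is rough somewhere, each test field either stays away from it or has a large strain, and the discarded term can then absorb an external force. The main difficulty is that the form degenerates in the most contracting direction of the strain, which varies with the test field. We overcome this with a shear flow built from thin layers whose scales alternate between two separate slabs.

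Section~\ref{sec:not} fixes the notation, and Section~\ref{sec:model} introduces the equations and the quadratic form. The solution concepts and the main results are stated in Section~\ref{sec:concepts}. The three theorems are proved in Sections~\ref{sec:proof}, \ref{sec:half} and~\ref{sec:osgood}.

\subsection{Notation}\label{sec:not}

Throughout, $d\ge2$, $\T^d=\R^d/\Z^d$ and $0<T<\infty$. Integrals without a domain are taken over $\T^d$. The inner product and the norm of $L^2(\T^d)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. An index $\sigma$ marks a space of solenoidal vector fields. We write $H=L^2_\sigma(\T^d)$, and $C_w([0,T];H)$ is the space of weakly continuous curves in $H$. The space of \emph{test fields} is
\[
\V=W^{1,1}(0,T;C^1_\sigma(\T^d)).
\]
Smooth solenoidal fields are dense in $\V$. For $v\in C^1_\sigma$, we set
\[
Sv=\tfrac12(\nabla v+\nabla v^T),\qquad
m(v)=\max_{x\in\T^d,\ |\xi|=1}\bigl(-\xi\cdot Sv(x)\xi\bigr).
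\]
The functional $m$ is subadditive and positively homogeneous. It is nonnegative because $\tr Sv=0$. The letter $C$ denotes constants that may change from line to line.

\section{Model}\label{sec:model}

\subsection{Governing equations}

We consider
\begin{equation}\label{euler}
\partial_tu+\di(u\otimes u)+\nabla p=0,\qquad \di u=0,\qquad u(0)=u_0\in H
\end{equation}
on $[0,T]\times\T^d$. Let $u\in C_w([0,T];H)$ with $u(0)=u_0$. Its \emph{energy loss} and its \emph{residual} are
\begin{align}
K^u(t)&=\|u_0\|^2-\|u(t)\|^2,\label{K}\\
\Res^u_t(\varphi)&=(u(t),\varphi(t))-(u_0,\varphi(0))
-\int_0^t\bigl[(u,\partial_t\varphi)+(u\otimes u,\nabla\varphi)\bigr]\de s,
\qquad\varphi\in\V.\label{res}
\end{align}
We call $u$ a \emph{weak solution} if $\Res^u_t=0$ for all $t$. We say that $u$ \emph{conserves energy} if $K^u(t)=0$ for all $t$.

A \emph{shear flow} is a field $U=\beta(x_d)e_1$ with $\beta\in L^2(\T)$. Integration in $x_1$ gives
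\begin{equation}\label{shear}
(U\otimes U,\nabla v)=\int\beta(x_d)^2\,\partial_1v_1\de x=0\qquad\text{for all }v\in C^1_\sigma .
\end{equation}
Hence every shear flow is a stationary weak solution.

\subsection{The quadratic form of a test field}

For $v\in C^1_\sigma$, $w\in L^2$ and a weight $0\le\eta\in C^1(\T^d)$, we define
\[
Q^\eta_v(w)=\int\eta\;w\cdot\bigl(m(v)I+Sv\bigr)w\de x .
\]
We write $Q_v$ if $\eta=1$.

\begin{lemma}\label{lem:Q}
Let $v,z\in C^1_\sigma$ and $m=m(v)$.
\begin{itemize}
\item[(i)] The eigenvalues of $mI+Sv$ lie in $[0,dm]$. In particular, $Q_v^{1/2}$ is a seminorm and $Q_v(w)\le dm\|w\|^2$. Moreover,
\begin{equation}\label{korn}
\|Sv\|_{L^\infty}\le dm,\qquad\|\nabla v\|\le2dm,\qquad\Bigl\|v-\int v\Bigr\|\le dm .
\end{equation}
\item[(ii)] With $w=z-v$, we have
\begin{equation}\label{swap}
Q_v^\eta(w)=\int\eta\;w\cdot(mI+Sz)w\de x+\frac12\int|w|^2\,w\cdot\nabla\eta\de x .
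\end{equation}
In particular, $Q_v(v)=m\|v\|^2$, and therefore
\begin{equation}\label{far}
Q_v(u-v)^{1/2}\ge m^{1/2}\bigl(\|v\|-\sqrt d\,\|u\|\bigr)\qquad\text{for all }u\in H .
\end{equation}
\item[(iii)] For every $\varepsilon>0$ there is $C_\varepsilon$, independent of $v$, such that
$\|v\|_{L^\infty}\le\varepsilon\|Sv\|_{L^\infty}+C_\varepsilon\|v\|$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $mI+Sv$ is positive semidefinite and has trace $dm$. This gives the bound on its eigenvalues and $|Sv|^2=|mI+Sv|^2-dm^2\le d^2m^2$. The remaining bounds in~\eqref{korn} follow from $\|\nabla v\|^2=2\|Sv\|^2$ and Poincar\'e's inequality with constant $1/(2\pi)$.

For (ii), insert $Sv=Sz-Sw$, observe that $w\cdot(Sw)w=\frac12\di(|w|^2w)$, and integrate by parts. Inequality~\eqref{far} is the triangle inequality for $Q_v^{1/2}$.

Assertion (iii) follows from Korn's inequality in $L^p$ for some $p\in(d,\infty)$, the compact embedding of $W^{1,p}$ into $C^0$, and Ehrling's lemma.
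\end{proof}

\section{Generalized solution concepts and main results}\label{sec:concepts}

\subsection{Dissipative solutions}

For $v\in\V$, let
\[
\Lambda(t)=2\int_0^tm(v(s))\de s,\qquad E(v)=-\partial_tv-P\bigl((v\cdot\nabla)v\bigr),
\]
where $P$ is the orthogonal projection onto $H$.

\begin{definition}[Dissipative solution, {\cite[Sec.~4.4]{Lions}}]\label{def:diss}
A curve $u\in C_w([0,T];H)$ with $u(0)=u_0$ is a \emph{dissipative solution} to~\eqref{euler} if
\begin{equation}\label{lions}
\|u(t)-v(t)\|^2\le e^{\Lambda(t)}\|u_0-v(0)\|^2+2\int_0^te^{\Lambda(t)-\Lambda(s)}\bigl(E(v),u-v\bigr)\de s
\end{equation}
for all $v\in\V$ and all $t\in[0,T]$. The set of these solutions is denoted by $\D(u_0)$.
\end{definition}

By density, it makes no difference to require~\eqref{lions} only for smooth $v$. The set $\D(u_0)$ is convex, since the left-hand side of~\eqref{lions} is convex in $u$ and the right-hand side is affine.

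\begin{remark}[Weak-strong stability]
The Cauchy--Schwarz inequality and a Gronwall argument turn~\eqref{lions} into
\begin{equation}\label{stab}
\|u(t)-v(t)\|\le e^{\Lambda(t)/2}\|u_0-v(0)\|+\int_0^te^{(\Lambda(t)-\Lambda(s))/2}\|E(v)\|\de s .
\end{equation}
\end{remark}

\subsection{Measure-valued solutions}

\begin{definition}[Admissible measure-valued solution, \cite{DM,BDS}]\label{def:meas}
Consider weakly-$*$ measurable families of probability measures $\nu_{t,x}$ on $\R^d$, nonnegative measures $\mu_t$ on $\T^d$, and probability measures $\nu^\infty_{t,x}$ on the unit sphere. Define the \emph{expectation} and the \emph{Reynolds stress} by
\[
u=\langle\nu,\xi\rangle,\qquad
R_t=\bigl(\langle\nu,\xi\otimes\xi\rangle-u\otimes u\bigr)\de x+\langle\nu^\infty,\xi\otimes\xi\rangle\,\mu_t .
\]
The triple $(\nu,\mu,\nu^\infty)$ is an \emph{admissible measure-valued solution} if $u\in C_w([0,T];H)$, $u(0)=u_0$, and
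\begin{align*}
\Res^u_t(\varphi)&=\int_0^t\!\!\int\nabla\varphi:\mathrm dR_s\de s
&&\text{for all }\varphi\in\V\text{ and all }t,\\
\int\langle\nu_{t,x},|\xi|^2\rangle\de x+\mu_t(\T^d)&\le\|u_0\|^2
&&\text{for almost all }t .
\end{align*}
The set of expectations of these solutions is denoted by $\M(u_0)$.
\end{definition}

We use the classical fact that $\M(u_0)$ is nonempty for every $u_0\in H$. Indeed, Leray solutions with datum $u_0$ and vanishing viscosity generate an admissible measure-valued solution along a subsequence. See~\cite{DM,BDS}, where the argument is given on the whole space and applies equally to the torus.

It is convenient to work with a formulation that contains no measures. Let $\E(u_0)$ be the set of all $u\in C_w([0,T];H)$ with $u(0)=u_0$ and $K^u\ge0$ such that
\begin{equation}\label{envar}
\Res^u_t(\varphi)+\int_0^tm(\varphi)K^u\de s\ge0\qquad\text{for all }\varphi\in\V,\ t\in[0,T].
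\end{equation}
This is the energy-variational inequality of~\cite{EL} with a constant auxiliary energy. In Definition~\ref{def:meas}, Jensen's inequality shows that $R_t$ is positive semidefinite, and the energy inequality reads $\tr R_t(\T^d)\le K^u(t)$. Hence $\M(u_0)\subset\E(u_0)$. Together with Corollary~\ref{cor:incl} below, this gives the known inclusions
\begin{equation}\label{chain}
\emptyset\ne\M(u_0)\subset\E(u_0)\subset\D(u_0).
\end{equation}
If $u\in\E(u_0)$ and $K^u=0$ almost everywhere, then $u$ is a weak solution, as one sees by applying~\eqref{envar} to $\pm\varphi$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
For every $u_0\in H$, the following are equivalent.
\begin{itemize}
\item[(i)] $\D(u_0)=\M(u_0)$.
\item[(ii)] $\D(u_0)=\E(u_0)$.
\item[(iii)] Every $u\in\D(u_0)$ satisfies $\|u(t)\|=\|u_0\|$ for all $t\in[0,T)$.
\item[(iv)] $\D(u_0)$ has exactly one element.
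\end{itemize}
If they hold, this element is a weak solution.
\end{theorem}

The second result concerns solutions that conserve energy. For $\delta>0$, let
\[
[u]_\delta(t)=\delta^{-1/2}\sup_{|x-y|\le2\delta}|u(t,x)-u(t,y)| .
\]

\begin{theorem}\label{thm:half}\leavevmode
\begin{itemize}
\item[(a)] Let $u\in\D(u_0)$ conserve energy, and assume that $[u]_\delta\to0$ in $L^3(0,T)$ as $\delta\to0$. Then $u$ is a weak solution. The assumption on $[u]_\delta$ holds in particular if $u\in L^3(0,T;C^\alpha)$ for some $\alpha>1/2$.
\item[(b)] Let $J\subset\T$ be a nonempty open interval. Let $z$ be any smooth solenoidal field on $[0,T]\times\T^d$ that vanishes for $x_d\in J$ and for which $\|z(t)\|$ and $\int z(t)$ are constant in time. Then there is a time-independent shear flow $U\in C^{1/2}(\T^d)$, supported in $\{x_d\in J\}$, such that
\[
u=z+U
\]
is an energy-conserving dissipative solution with datum $u_0=z(0)+U$. Unless $z$ solves the Euler equations, $u$ is not a weak solution and belongs neither to $\E(u_0)$ nor to $\M(u_0)$.
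\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:local}\leavevmode
\begin{itemize}
\item[(a)] There is a time-independent dissipative solution in $C^{1/2}(\T^d)$ that is not a stationary weak solution.
\item[(b)] Let $B$ be a closed ball of radius less than $1/4$. Every smooth solenoidal field defined near $[0,T]\times B$ coincides on $[0,T]\times B$ with an energy-conserving dissipative solution in $C^\infty([0,T];C^{1/2}(\T^d))$.
\end{itemize}
\end{corollary}

The third result shows that the conditions of Theorem~\ref{thm:main} can fail for data that are nearly Lipschitz continuous. A \emph{modulus} is a continuous, concave, strictly increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$.

\begin{theorem}\label{thm:osgood}
Let $\omega$ be a modulus.
\begin{itemize}
\item[(a)] If $\int_0^1\mathrm dr/\omega(r)=\infty$, and $u$ is a weak solution with $|u(t,x)-u(t,y)|\le\omega(|x-y|)$ for all $t,x,y$, then $\D(u_0)=\{u\}$.
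\item[(b)] If $\int_0^1\mathrm dr/\omega(r)<\infty$, then there is a shear flow $u_0$ with $|u_0(x)-u_0(y)|\le\omega(|x-y|)$ and $\D(u_0)\ne\M(u_0)$.
\end{itemize}
\end{theorem}

\begin{remark}[Inviscid limits]
Weak limits of Leray solutions with datum $u_0$ and vanishing viscosity belong to $\M(u_0)$. The additional dissipative solutions found here are therefore not inviscid limits of this kind. We do not decide whether uniqueness in $\M(u_0)$ implies uniqueness in $\D(u_0)$.
\end{remark}

\section{Proof of the first main result}\label{sec:proof}

\subsection{Relative energy identity}

The following computation underlies the proofs in~\cite{Lions,BDS}. As in~\cite[Sec.~4]{LasEL}, it uses the energy balance of a test field that need not solve the equation. Here we keep every term and assume no equation for $u$ either.

\begin{proposition}[Relative energy identity]\label{prop:id}
Let $u\in C_w([0,T];H)$ with $u(0)=u_0$, and let $v\in\V$. Denote by $\Gamma(t)$ the right-hand side of~\eqref{lions} minus its left-hand side. Then
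\begin{equation}\label{id}
e^{-\Lambda(t)}\Gamma(t)=e^{-\Lambda(t)}K^u(t)+2\Res^u_t(e^{-\Lambda}v)
+2\int_0^te^{-\Lambda}\bigl[m(v)K^u+Q_v(u-v)\bigr]\de s .
\end{equation}
\end{proposition}

\begin{proof}
Write $m=m(v)$ and $\varphi=e^{-\Lambda}v\in\V$. Since $\Lambda'=2m$, we have $e^{-\Lambda}\partial_tv=\partial_t\varphi+2m\varphi$ and
\[
-2\int_0^te^{-\Lambda}(E(v),v)\de s=\bigl[e^{-\Lambda}\|v\|^2\bigr]_0^t+2\int_0^te^{-\Lambda}m\|v\|^2\de s .
\]
Expanding the squares in~\eqref{lions} and using~\eqref{res}, we obtain
\begin{align*}
e^{-\Lambda(t)}\Gamma(t)={}&\|u_0\|^2-e^{-\Lambda(t)}\|u(t)\|^2+2\Res^u_t(\varphi)\\
&+2\int_0^te^{-\Lambda}\Bigl[m\|v\|^2-2m(u,v)+(u\otimes u,\nabla v)-\bigl((v\cdot\nabla)v,u\bigr)\Bigr]\de s .
\end{align*}
Because $u-v$ is solenoidal, $\bigl(((u-v)\cdot\nabla)v,v\bigr)=0$. The square bracket therefore equals $Q_v(u-v)-m\|u\|^2$. It remains to insert
$\|u_0\|^2=e^{-\Lambda(t)}\|u_0\|^2+2\int_0^te^{-\Lambda}m\|u_0\|^2\de s$.
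\end{proof}

\begin{corollary}\label{cor:incl}
$\E(u_0)\subset\D(u_0)$.
\end{corollary}

\begin{proof}
Apply~\eqref{envar} to $\varphi=e^{-\Lambda}v$, for which $m(\varphi)=e^{-\Lambda}m(v)$. Then use $K^u\ge0$ and $Q_v\ge0$ in~\eqref{id}.
\end{proof}

\subsection{Perturbations after a loss of energy}

\begin{lemma}\label{lem:force}
There is a constant $C$, depending only on $d$ and $\|u_0\|$, such that
\[
Q_v(u-v)+(g,v)\ge-C\bigl(\|g\|+\|g\|^{3/2}\bigr)
\]
for all $v\in C^1_\sigma$, all $u\in H$ with $\|u\|\le\|u_0\|$, and all $g\in L^2$ with mean zero.
\end{lemma}

\begin{proof}
If $\|v\|\le2\sqrt d\,\|u_0\|$, this follows from $Q_v\ge0$. Otherwise, let $y=\|v-\int v\|$. By~\eqref{far} and~\eqref{korn},
\[
Q_v(u-v)+(g,v)\ge\tfrac14m(v)\|v\|^2-\|g\|y\ge\frac{y^3}{4d}-\|g\|y\ge-C\|g\|^{3/2}.\qedhere
\]
\end{proof}

In the next proof, a solution is restarted at a time at which it has lost energy. This device is also used in~\cite{Conv}, for the construction of weak solutions.

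\begin{proposition}\label{prop:ball}
Let $u^0\in\E(u_0)$ satisfy $\|u^0(t_0)\|<\|u_0\|$ for some $t_0\in(0,T)$. Then there are $u^1\in\E(u_0)$ and $\varepsilon>0$ such that $u^1+\zeta\in\D(u_0)$ for every $\zeta\in W^{1,3/2}(0,T;H)$ with
\[
\int\zeta(t)=0\ \text{ for all }t,\qquad\zeta=0\ \text{ on }[0,t_0],\qquad\|\partial_t\zeta\|_{L^{3/2}(0,T;H)}\le\varepsilon .
\]
Moreover, $\D(u_0)\ne\E(u_0)$.
\end{proposition}

\begin{proof}
Let $K_0=\|u_0\|^2-\|u^0(t_0)\|^2>0$. Let $u^1$ equal $u^0$ on $[0,t_0]$. On $[t_0,T]$, continue it by an element of $\E(u^0(t_0))$ with initial time $t_0$, which exists by~\eqref{chain}. Adding the inequalities~\eqref{envar} for the two pieces gives, for $t\ge t_0$,
\[
K^{u^1}(t)\ge K_0,\qquad
\Res_t^{u^1}(\varphi)+\int_0^tm(\varphi)K^{u^1}\de s\ge K_0\int_{t_0}^tm(\varphi)\de s .
\]
In particular, $u^1\in\E(u_0)$.

Let $u=u^1+\zeta$ and $\varepsilon\le1$. Since $\|\zeta(t)\|\le T^{1/3}\varepsilon$, estimate~\eqref{korn} yields
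\[
|K^u-K^{u^1}|\le C\varepsilon,\qquad|(u\otimes u-u^1\otimes u^1,\nabla\varphi)|\le C\varepsilon\,m(\varphi).
\]
Both left-hand sides vanish on $[0,t_0]$. For small $\varepsilon$ and $t\ge t_0$, we thus have
\[
K^u(t)\ge\frac{K_0}2,\qquad
\Res^u_t(\varphi)+\int_0^tm(\varphi)K^u\de s\ge\int_{t_0}^t\Bigl[\frac{K_0}2m(\varphi)+(\partial_t\zeta,\varphi)\Bigr]\de s .
\]
For $t\le t_0$, inequality~\eqref{lions} holds by Corollary~\ref{cor:incl}. For $t>t_0$, we take $\varphi=e^{-\Lambda}v$ and combine~\eqref{id} with Lemma~\ref{lem:force}:
\begin{align*}
e^{-\Lambda(t)}\Gamma(t)
&\ge\frac{K_0}2\Bigl(e^{-\Lambda(t)}+\int_{t_0}^t\Lambda'e^{-\Lambda}\de s\Bigr)
+2\int_{t_0}^te^{-\Lambda}\bigl[Q_v(u-v)+(\partial_t\zeta,v)\bigr]\de s\\
&\ge e^{-\Lambda(t_0)}\Bigl(\frac{K_0}2-C\varepsilon\Bigr).
\end{align*}
The constant does not depend on $v$. Hence $u\in\D(u_0)$ if $\varepsilon$ is small enough.

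For the last assertion, fix a smooth solenoidal field $Z\ne0$ with mean zero. Testing~\eqref{envar} with $\pm\chi(t)Z$, where $0\le\chi\in C_c^\infty(0,T)$, shows that $t\mapsto(u(t),Z)$ is Lipschitz continuous for every $u\in\E(u_0)$. This applies to $u^1$. The perturbation $\zeta(t)=c\,(t-t_0)_+^{1/2}Z$ is allowed for small $c>0$, but $(\zeta(t),Z)$ is not Lipschitz continuous. So $u^1+\zeta\in\D(u_0)\setminus\E(u_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) follow from~\eqref{chain}. Proposition~\ref{prop:ball} gives (ii)$\Rightarrow$(iii).

Assume (iii), and let $u,\tilde u\in\D(u_0)$. By convexity, $u$, $\tilde u$ and $(u+\tilde u)/2$ all have norm $\|u_0\|$ on $[0,T)$. The parallelogram law gives $u=\tilde u$ on $[0,T)$, and weak continuity gives equality at $T$. This is (iv). The unique element lies in $\E(u_0)$ by~\eqref{chain} and has no energy loss on $[0,T)$. It is therefore a weak solution.
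\end{proof}

\section{Dissipative solutions that conserve energy}\label{sec:half}

\subsection{Regularity above the critical exponent}

We first localize~\eqref{id} in time. Fix $r>d/2+1$, so that the Sobolev space $H^r_\sigma$ embeds into $C^1_\sigma$.

\begin{lemma}\label{lem:point}
Let $u\in\D(u_0)$ conserve energy. Then there is $f\in L^\infty(0,T;(H^r_\sigma)^*)$ with $\Res^u_T(\varphi)=\int_0^T\langle f,\varphi\rangle\de t$ for all $\varphi\in W^{1,1}(0,T;H^r_\sigma)$. For almost every $t$,
\begin{equation}\label{point}
\langle f(t),V\rangle+Q_V(u(t)-V)\ge0\qquad\text{for all }V\in H^r_\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Since $K^u=0$, Proposition~\ref{prop:id} gives
\begin{equation}\label{cons}
\Res^u_T(e^{-\Lambda}v)+\int_0^Te^{-\Lambda}Q_v(u-v)\de t\ge0\qquad\text{for all }v\in\V .
\end{equation}
Take $v=\pm\varepsilon\varphi$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. By Lemma~\ref{lem:Q}(i),
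\[
|\Res_T^u(\varphi)|\le C\|u_0\|^2\int_0^T\|\varphi\|_{H^r}\de t .
\]
Duality provides $f$, and~\eqref{cons} becomes
\[
\int_0^Te^{-\Lambda}\bigl[\langle f,v\rangle+Q_v(u-v)\bigr]\de t\ge0 .
\]
This contains no time derivative of $v$. By dominated convergence, it extends to $v=\mathbf 1_{(t,t+h)}V$ with $V\in H^r_\sigma$. Dividing by $h$ and letting $h\downarrow0$ gives~\eqref{point} for almost every $t$ and all $V$ in a countable dense set. The left-hand side of~\eqref{point} is continuous in $V$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}(a)]
Let $\rho_\delta$ be an even standard mollifier supported in the ball of radius $\delta$. Put $\bar u=\rho_\delta*u$ and $u_\delta=\rho_\delta*\bar u$. By Lemma~\ref{lem:point}, $\partial_tu=f-\di(u\otimes u)$ is bounded in $(H^r_\sigma)^*$. Hence $\bar u$ is Lipschitz continuous in time with values in $L^2$, and
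\[
\langle f,u_\delta\rangle=\frac12\frac{\mathrm d}{\mathrm dt}\|\bar u\|^2-\bigl(\rho_\delta*(u\otimes u)-\bar u\otimes\bar u,\nabla\bar u\bigr)
\]
for almost every $t$. As in Constantin, E and Titi~\cite{CET}, we use the bounds
\begin{equation}\label{cet}
|\rho_\delta*(u\otimes u)-\bar u\otimes\bar u|\le C\delta[u]_\delta^2,\qquad
|\nabla\bar u|+|\nabla u_\delta|\le C\delta^{-1/2}[u]_\delta,\qquad
|u-u_\delta|\le\delta^{1/2}[u]_\delta .
\end{equation}
Choose a sequence $\delta\to0$ along which $[u]_\delta(t_0)\to0$ for almost every $t_0$, and fix such a time $t_0$. Conservation of energy and the first bound in~\eqref{cet} give
\[
\|\bar u(T)\|^2-\|\bar u(t_0)\|^2\le\|u(t_0)\|^2-\|\bar u(t_0)\|^2\le C\delta[u]_\delta(t_0)^2 .
\]
Consequently,
\begin{equation}\label{flux}
\int_{t_0}^T\langle f,u_\delta\rangle\de t\le C\delta[u]_\delta(t_0)^2+C\delta^{1/2}\int_0^T[u]_\delta^3\de t=o(\delta^{1/2}).
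\end{equation}

Let $\psi$ be a smooth solenoidal field on $[0,T]\times\T^d$, and set $V=u_\delta+\delta^{1/2}\psi$. By Lemma~\ref{lem:Q}(i) and~\eqref{cet},
\[
Q_V(u-V)\le d\,m(V)\|u-V\|^2\le C_\psi\,\delta^{1/2}\bigl([u]_\delta+\delta\bigr)\bigl([u]_\delta+1\bigr)^2 .
\]
The time integral of the right-hand side is $o(\delta^{1/2})$. We insert $V$ into~\eqref{point}, integrate over $(t_0,T)$, and divide by $\delta^{1/2}$. In view of~\eqref{flux}, the limit $\delta\to0$ gives $\int_{t_0}^T\langle f,\psi\rangle\de t\ge0$. The same holds for $-\psi$, and $t_0$ can be taken arbitrarily small. Thus $f=0$, and $u$ is a weak solution.
\end{proof}

\subsection{A coercivity estimate at the critical exponent}

\begin{proposition}\label{prop:coerc}
Let $J\subset\T$ be a nonempty open interval, and let $F,N>0$. There is a shear flow $U\in C^{1/2}(\T^d)$, supported in $\{x_d\in J\}$, with the following property. Let $z\in C^1_\sigma$ vanish for $x_d\in J$ and satisfy $\|z\|\le N$ and $m(z)\le N$. Then $u=z+U$ satisfies
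\begin{equation}\label{coerc}
Q_v(u-v)\ge F\min\bigl\{m(v),\|u-v\|\bigr\}\qquad\text{for all }v\in C^1_\sigma .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Construction of $U$.}
Choose two disjoint closed intervals $I_0,I_1\subset J$ with rational endpoints and equal length $\ell>0$. Choose $\eta_0,\eta_1\in C_c^\infty(J)$ with disjoint supports, $0\le\eta_i\le1$, and $\eta_i=1$ on $I_i$. We regard them as functions of $x_d$. For $k\ge2$, the symbols $I_k$ and $\eta_k$ are understood with the index taken modulo $2$.

Define $\kappa$ by
\begin{equation}\label{kappa}
\sqrt{2\kappa}=\frac1{48d^2}.
\end{equation}
Let $\Phi\ge0$ be smooth and $1$-periodic, supported in $(0,\kappa)+\Z$, with $\int_0^1\Phi^2=1/\ell$. Put $L=\|\Phi'\|_{L^\infty}$. Fix an integer $b\ge\max\{2,8L\}$ and a number $A\ge\max\{N,\sqrt{2F}\}$. Finally, let $\lambda\ge4$ be an integer multiple of the denominators of the endpoints of $I_0$ and $I_1$. It will be taken large, depending on all previous choices but not on $z$ or $v$. For $k\ge0$, set
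\[
a_k=Ab^{-k},\qquad\lambda_k=\lambda b^{2k},\qquad s_k=a_k\lambda_k=A\lambda b^k,
\]
and
\[
U_k(x)=a_k\mathbf 1_{I_k}(x_d)\Phi(\lambda_kx_d)e_1,\qquad U=\sum_{k\ge0}U_k .
\]
The interval $I_k$ consists of whole periods of $\Phi(\lambda_k\,\cdot)$. Thus $U_k$ is smooth, and
\begin{equation}\label{Uk}
\|U_k\|=a_k,\qquad m(U_k)\le\|\nabla U_k\|_{L^\infty}\le Ls_k,\qquad\sum_{j\ge k}a_j\le2a_k,\qquad a_ks_k=A^2\lambda .
\end{equation}
Moreover,
\[
|U(x)-U(y)|\le C\sum_k\min\{b^{-k},b^k|x-y|\}\le C|x-y|^{1/2},
\]
so $U\in C^{1/2}$.

We record how the thinness of the layers will be used. On an interval $I$ of length $1/\lambda_j$, every $C^1$ function $g$ satisfies
\[
\sup_I|g|^2\le2\lambda_j\int_I|g|^2+2\lambda_j^{-1}\int_I|g'|^2 .
\]
In each period, $U_j$ is supported on a set of length at most $\kappa/\lambda_j$. We sum over the periods, integrate in the other variables, and apply the Cauchy--Schwarz inequality. For every $C^1$ field $g$ on $\T^d$, this gives
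\begin{equation}\label{thin}
\int|U_j||g|\de x\le\sqrt{2\kappa}\,a_j\Bigl(\bigl\|\eta_j^{1/2}g\bigr\|+\lambda_j^{-1}\|\nabla g\|\Bigr).
\end{equation}

Now fix $z$ and $v$, and write $m=m(v)$ and $w=u-v$.

\emph{Step 2: The case $m\le s_0$.}
We have $\|u\|\le3A$. If $\|v\|\ge4\sqrt dA$, then~\eqref{far} gives $Q_v(w)\ge mA^2$.

Suppose that $\|v\|\le4\sqrt dA$. We expand $Q_v(U+(z-v))$ and drop the nonnegative term $Q_v(z-v)$. By~\eqref{shear}, $Q_v(U)=m\|U\|^2$. This is at least $mA^2$, because all $U_k$ are pointwise nonnegative multiples of $e_1$. On the support of $U$, we have $z=0$. Furthermore, $\lambda_j^{-1}\|\nabla v\|\le2dA$ by~\eqref{korn}. Hence~\eqref{thin} and~\eqref{kappa} yield
\[
Q_v(w)\ge mA^2-2dm\sum_{j\ge0}\int|U_j||v|\de x\ge mA^2-24d^2\sqrt{2\kappa}\,mA^2=\tfrac12mA^2 .
\]
In both cases $Q_v(w)\ge Fm$, which implies~\eqref{coerc}.

\emph{Step 3: The case $s_{k-1}<m\le s_k$, with $v$ far from $u$.}
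Here $k\ge1$. Define
\[
\bar u=z+\sum_{0\le j\le k-2}U_j,\qquad\bar w=\bar u-v,\qquad\text{so that}\qquad w=\bar w+\sum_{j\ge k-1}U_j .
\]
Since $N\le s_0/4$ and $b\ge8L$, we have
\begin{equation}\label{mbar}
m(\bar u)\le N+\frac{2Ls_{k-1}}b\le\frac m2 .
\end{equation}
Identity~\eqref{swap} with $\eta=1$ gives $Q_v(\bar w)\ge\frac m2\|\bar w\|^2$.

Suppose that $\|\bar w\|\ge8\sqrt d\,a_{k-1}$. Then $\|w-\bar w\|\le2a_{k-1}\le\|\bar w\|/(4\sqrt d)$, and the triangle inequality gives
\[
Q_v(w)\ge\Bigl(\frac1{\sqrt2}-\frac14\Bigr)^2m\|\bar w\|^2\ge\frac m5\|\bar w\|^2 .
\]
As $\|w\|\le\frac54\|\bar w\|$, it follows that
\[
Q_v(w)\ge m\,a_{k-1}\|w\|\ge A^2\lambda\|w\|\ge F\|w\| .
\]

\emph{Step 4: The case $s_{k-1}<m\le s_k$, with $v$ close to $u$.}
It remains to treat
\begin{equation}\label{close}
\|\bar w\|\le8\sqrt d\,a_{k-1}=8\sqrt d\,b\,a_k .
\end{equation}
The strain of $U_{k-1}$ may be comparable to $m$, so we localize to the slab in which $U_{k-1}$ vanishes. Let
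\[
\eta=\eta_k,\qquad h=U_k+U_{k+2}+U_{k+4}+\cdots,\qquad X=\|\eta^{1/2}\bar w\| .
\]
On the support of $\eta$ we have $w=\bar w+h$, and on the support of $h$ we have $\eta=1$. Since the integrand of $Q_v$ is nonnegative,
\begin{equation}\label{split}
Q_v(w)\ge Q_v^\eta(\bar w+h)\ge Q^\eta_v(\bar w)+Q_v(h)-2dm\int|h||\bar w|\de x .
\end{equation}
We estimate the three terms. By~\eqref{swap} and~\eqref{mbar},
\[
Q_v^\eta(\bar w)\ge\frac m2X^2-\frac12\|\eta'\|_{L^\infty}\|\bar w\|_{L^\infty}\|\bar w\|^2 .
\]
By~\eqref{shear}, $Q_v(h)=m\|h\|^2\ge ma_k^2$. By~\eqref{korn} and~\eqref{mbar}, $\|\nabla\bar w\|\le3dm$, so that $\lambda_j^{-1}\|\nabla\bar w\|\le3da_k$ for $j\ge k$. Thus~\eqref{thin} and~\eqref{kappa} give
\[
2dm\int|h||\bar w|\de x\le4dm\sqrt{2\kappa}\,a_k(X+3da_k)\le\frac m4a_k(X+a_k)\le\frac m2\bigl(X^2+a_k^2\bigr).
\]
Inserting these bounds and~\eqref{close} into~\eqref{split}, we arrive at
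\begin{equation}\label{almost}
Q_v(w)\ge\Bigl(\frac m2-32db^2\|\eta'\|_{L^\infty}\|\bar w\|_{L^\infty}\Bigr)a_k^2 .
\end{equation}

To control $\|\bar w\|_{L^\infty}$, note that $\|S\bar w\|_{L^\infty}\le2dm$ and $a_{k-1}=s_{k-1}/\lambda_{k-1}\le m/\lambda$. Lemma~\ref{lem:Q}(iii) and~\eqref{close} give
\[
\|\bar w\|_{L^\infty}\le\Bigl(2d\varepsilon+\frac{8\sqrt d\,C_\varepsilon}{\lambda}\Bigr)m .
\]
We choose first $\varepsilon$ small and then $\lambda$ large, depending only on $d$, $b$, $\eta_0$ and $\eta_1$, so that the bracket in~\eqref{almost} is at least $m/4$. Finally, $\|w\|\le10\sqrt d\,b\,a_k$ by~\eqref{close}, and $ma_k\ge A^2\lambda/b$ by~\eqref{Uk}. Therefore
\[
Q_v(w)\ge\frac14ma_k^2\ge\frac{A^2\lambda}{40\sqrt d\,b^2}\|w\| .
\]
For large $\lambda$, this is at least $F\|w\|$. None of the conditions on $\lambda$ depends on $k$, $z$ or $v$, so the proof is complete.
\end{proof}

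\subsection{Arbitrary motions as dissipative solutions}

\begin{proof}[Proof of Theorem~\ref{thm:half}(b)]
Let $f=\partial_tz+(z\cdot\nabla)z$. Apply Proposition~\ref{prop:coerc} with
\[
F=1+d\max_t\|f(t)\|,\qquad N=1+\max_t\bigl(\|z(t)\|+m(z(t))\bigr),
\]
and set $u=z+U$. The fields $z$ and $U$ have disjoint supports. Hence $u$ conserves energy, and~\eqref{shear} gives
\[
\Res^u_t(\varphi)=\int_0^t(f,\varphi)\de s .
\]
We have $(f,U)=0$ because of the supports, $(f,z)=0$ because $\|z\|$ is constant, and $\int f=0$ because $\int z$ is constant. Thus $(f,v)=(f,v-u)=(f,v-\int v)$. By~\eqref{korn} and~\eqref{coerc},
\begin{equation}\label{absorb}
|(f,v)|\le F\min\bigl\{m(v),\|u-v\|\bigr\}\le Q_v(u-v)
\end{equation}
at every time and for every $v\in C^1_\sigma$. Identity~\eqref{id} now reads
\[
e^{-\Lambda(t)}\Gamma(t)=2\int_0^te^{-\Lambda}\bigl[(f,v)+Q_v(u-v)\bigr]\de s\ge0 .
\]
So $u\in\D(u_0)$. If $u\in\E(u_0)$, then $u$ is a weak solution, because it conserves energy. If $u$ is a weak solution, then $Pf=0$, which means that $z$ solves the Euler equations.
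\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
(a) Let $\beta\in C^\infty(\T)$ vanish on an interval without vanishing identically. Put $\psi=\beta(x_d)\sin(2\pi x_1)$ and $z=-\partial_d\psi\,e_1+\partial_1\psi\,e_d$. If $z$ were a stationary solution, the vorticity equation would give $\beta\beta'''=\beta'\beta''$. On a component of $\{\beta\ne0\}$, the function $\beta$ would then solve $\beta''=c\beta$ with a constant $c$. It cannot vanish to first order at an endpoint without vanishing identically, so $\beta'\ne0$ at the endpoints of every component. This is excluded if we take for $\beta$ a standard bump function, which is flat at the boundary of its support. Theorem~\ref{thm:half}(b) applied to this $z$ gives the assertion.

(b) We may assume that $B$ is centred at the origin. By Poincar\'e's lemma, the given field is the divergence of a smooth skew-symmetric matrix field on a slightly larger ball. Cutting off this potential gives a smooth solenoidal field $z^0$ that has mean zero, is supported in $\{|x|<1/4\}$, and equals the given field on $B$. Let $Z$ be smooth and solenoidal, with $\|Z\|=1$ and support in $\{|x-e_1/2|<1/4\}$. It also has mean zero. For a constant $c>\max_t\|z^0(t)\|^2$, the field
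\[
z=z^0+\bigl(c-\|z^0(t)\|^2\bigr)^{1/2}Z
\]
satisfies the assumptions of Theorem~\ref{thm:half}(b) with $J=(1/4,3/4)$. On $B$, we have $z+U=z^0$.
\end{proof}

\begin{remark}[Variants of the definition]
Estimate~\eqref{absorb} holds at each time separately. The solutions of Theorem~\ref{thm:half}(b) therefore satisfy the relative energy inequality starting from \emph{every} initial time. They also remain dissipative if $m(v)$ is replaced in the definition of $\Lambda$ by a larger weight $\tilde m(v)$, such as $\|\nabla v\|_{L^\infty}$. Indeed, when $K^u=0$, this only adds the nonnegative term $(\tilde m(v)-m(v))\|u-v\|^2$ to the square bracket in~\eqref{id}.
\end{remark}

\section{The Osgood threshold}\label{sec:osgood}

\subsection{Uniqueness under the Osgood condition}

The use of Osgood's condition for uniqueness in the Euler equations goes back to Yudovich~\cite{Yud}. See~\cite{DIS} for related weak-strong uniqueness results. Definition~\ref{def:diss} provides an inequality only from the initial time, so the argument cannot be restarted. We use a single test field whose mollification scale grows with time.

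\begin{proof}[Proof of Theorem~\ref{thm:osgood}(a)]
For large $n$, define $\delta_n$ by $\omega(\delta_n)=2^{-n}$, and set $\tau_n=c\,2^n\delta_n$ with a small constant $c\in(0,1)$. Since
\[
\int_{\delta_{n+1}}^{\delta_n}\frac{\mathrm dr}{\omega(r)}\le2^{n+1}\delta_n,
\]
the series $\sum\tau_n$ diverges. Given a large $n_0$, choose $n_1\ge n_0$ with $\sum_{n=n_0}^{n_1}\tau_n\ge T$. Cover $[0,T]$ by consecutive intervals $J_{n_1},J_{n_1-1},\dots,J_{n_0}$ of lengths $\tau_{n_1},\dots,\tau_{n_0}$, starting at $0$. On $J_n$, let $\theta$ increase linearly from $0$ to $1$, and put
\[
\rho=(1-\theta)\rho_{\delta_n}+\theta\rho_{\delta_{n-1}},\qquad v=\rho*u .
\]
This defines a test field $v\in\V$ on $[0,T]$.

On $J_n$, the kernel $\rho$ is supported in the ball of radius $\delta_{n-1}$ and satisfies $\|\nabla\rho\|_{L^1}\le C/\delta_n$. Hence
\[
|v-u|\le2^{1-n},\qquad|\nabla v|\le C2^{-n}/\delta_n .
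\]
The commutator $\Sigma=\rho*(u\otimes u)-v\otimes v$ satisfies
\[
\partial_i\Sigma(x)=\int\partial_i\rho(x-y)\bigl(u(y)-v(x)\bigr)\otimes\bigl(u(y)-v(x)\bigr)\de y,
\]
so $|\nabla\Sigma|\le C4^{-n}/\delta_n$. Since $u$ is a weak solution,
\[
E(v)=P\di\Sigma-\tau_n^{-1}(\rho_{\delta_{n-1}}-\rho_{\delta_n})*u .
\]
Thus, for $c$ small and independent of $n$,
\[
\int_{J_n\cap[0,T]}m(v)\de t\le\log\tfrac32,\qquad\int_{J_n\cap[0,T]}\|E(v)\|\de t\le C2^{-n}.
\]
Let $\tilde u\in\D(u_0)$. As $\|u_0-v(0)\|\le2^{-n_1}$, estimate~\eqref{stab} gives
\[
\|\tilde u(t)-u(t)\|\le2^{1-n_0}+C\sum_{n\ge n_0}2^{-n}\bigl(\tfrac32\bigr)^{n-n_0+1}\le C2^{-n_0}.
\]
Letting $n_0\to\infty$ shows that $\tilde u=u$. Since $\D(u_0)$ is nonempty, it equals $\{u\}$.
\end{proof}

\subsection{Failure without the Osgood condition}

We construct a decaying shear flow in $\E(u_0)$. Relaxed solutions of shear type were used by Sz\'ekelyhidi~\cite{Sz} for the flat vortex sheet. In our example, the energy released by each layer pays for the removal of the next larger one.

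\begin{proof}[Proof of Theorem~\ref{thm:osgood}(b)]
Let $0\ne\Psi\in C_c^\infty(1,2)$ and $r_k=2^{-k}$. For $k\ge1$ and $0\le x_d<1$, define
\[
W_k(x)=\omega(r_k)\Psi'(x_d/r_k)e_1 .
\]
These shear flows have disjoint supports, and $\|W_k\|^2=\|\Psi'\|_{L^2}^2\,\omega(r_k)^2r_k$. By concavity of $\omega$, each $W_k$ has modulus of continuity $C\|\Psi\|_{C^2}\,\omega$. At most two of them contribute to any increment of their sum. If $\|\Psi\|_{C^2}$ is small, then
\[
u_0=\sum_{k\ge k_0}W_k
\]
has modulus of continuity $\omega$, for every choice of $k_0\ge1$.

For $v\in C^1_\sigma$, integration by parts in $x_d$ and in $x_1$ gives
\[
(W_k,v)=-2\omega(r_k)r_k\int\Psi(x_d/r_k)(Sv)_{1d}\de x .
\]
Concavity also gives $\|W_{k+1}\|^2\ge\|W_k\|^2/8$. By~\eqref{korn}, there is thus a constant $C_1$ such that
\begin{equation}\label{pay}
|(W_k,v)|\le\tau_k\|W_{k+1}\|^2m(v),\qquad\text{where }\tau_k=\frac{C_1r_k}{\omega(r_k)} .
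\end{equation}
The series $\sum\tau_k$ converges, since $r_k/\omega(r_k)\le2\int_{r_k/2}^{r_k}\mathrm dr/\omega(r)$. Set $t_k=\sum_{j>k}\tau_j$, and choose $k_0$ with $t_{k_0-1}<T$. Let $c_k$ be the continuous function that equals $1$ on $[0,t_k]$, is affine on $[t_k,t_{k-1}]$, and vanishes on $[t_{k-1},T]$. Put
\[
u(t)=\sum_{k\ge k_0}c_k(t)W_k .
\]
Since $\sum\|W_k\|<\infty$, we have $u\in W^{1,1}(0,T;H)$. Clearly $u(0)=u_0$ and $K^u\ge0$. By~\eqref{shear}, $\Res^u_t(\varphi)=\int_0^t(\partial_tu,\varphi)\de s$. On $(t_k,t_{k-1})$ with $k\ge k_0$, we have $\partial_tu=-W_k/\tau_k$ and $K^u\ge\|W_{k+1}\|^2$. After the time $t_{k_0-1}$, we have $u=0$. Hence~\eqref{pay} gives $|(\partial_tu,\varphi)|\le m(\varphi)K^u$ almost everywhere, and $u\in\E(u_0)$.

The set $\D(u_0)$ thus contains both $u$ and the stationary solution $u_0$, and these are different. By Theorem~\ref{thm:main}, $\D(u_0)\ne\M(u_0)$.
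\end{proof}

\end{document}
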